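\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\fc}{\mathfrak{c}}
\newcommand{\hm}{\mathfrak{hm}}
\newcommand{\cov}{\mathtt{cov}}
\newcommand{\add}{\mathtt{add}}
\newcommand{\cof}{\mathtt{cof}}
\newcommand{\non}{\mathtt{non}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Duality and relative constructibility\footnote{2020 AMS subject classification 03E17, 03E45, 03E04}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
Shelah and Zapletal showed that if $I$ is an analytic $\sigma$-ideal and ZFC proves $\cov(I)\geq\hm_n$, then ZFC proves $\non(I)\leq\aleph_{n+1}$. We derive this from G\"odel's condensation argument, without forcing, determinacy or pcf theory. With the help of one scale, the method also lowers their bound for $\min_n\hm_n$ from $\aleph_{\omega_2+1}$ to $\aleph_{\omega+1}$.
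\end{abstract}

\section{Introduction}

The cardinal invariant $\hm$ comes from the work of Geschke, Kojman, Kubi\'s and Schipperus \cite{gkks} on convex covers of planar sets. For distinct $x,y\in 2^\omega$ write $\Delta(x,y)$ for the first place where they differ, and color the pair $\{x,y\}$ by the parity of this number. Then $\hm$ is the least number of monochromatic sets needed to cover $2^\omega$. It satisfies $\hm^+\geq\fc$, and the duality heuristic suggests that an invariant provably above it must have a provably small dual. Shelah and Zapletal confirmed this.

\begin{theorem}
\label{t1}
\textup{\cite{sz}} Let $I$ be an analytic $\sigma$-ideal. If $\cov(I)\geq\hm$ is a theorem of ZFC, then so is $\non(I)\leq\aleph_3$.
\end{theorem}

An analytic $\sigma$-ideal is given by a $\Sigma^1_1$ definition of a subset of the plane. In each model of set theory, its members are the sets covered by countably many vertical sections of that subset.

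More generally, for $n>0$ color $\{x,y\}$ by $c_n(x,y)=\Delta(x,y)\bmod n$. The sets whose pairs omit at least one of the $n$ colors generate a $\sigma$-ideal $J_n$, and $\hm_n$ stands for $\cov(J_n)$. In particular $J_1$ consists of the countable sets, $\hm_1=\fc$ and $\hm_2=\hm$.

\begin{theorem}
\label{t2}
\textup{\cite{sz}} Let $I$ be an analytic $\sigma$-ideal and $n>0$. If $\cov(I)\geq\hm_n$ is a theorem of ZFC, then so is $\non(I)\leq\aleph_{n+1}$.
\end{theorem}

\noindent The last theorem of \cite{sz} is the following one with $\aleph_{\omega_2+1}$ in place of $\aleph_{\omega+1}$. The smaller bound appears to be new.

\begin{theorem}
\label{t3}
Let $I$ be an analytic $\sigma$-ideal. If $\cov(I)\geq\min_n\hm_n$ is a theorem of ZFC, then so is $\non(I)\leq\aleph_{\omega+1}$.
\end{theorem}

Our proofs also cover the other dual pairs of invariants, for which \cite{sz} assumes that the ideal is Borel. They do not cover the variant for projective ideals and Woodin cardinals mentioned there in a remark, since the models we build need not have large cardinals.

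Results of this kind originate with Zapletal \cite{chipped}, who treated the hypothesis $\cov(I)=\fc$ using large cardinals. Both \cite{chipped} and \cite{sz} analyze a countable support iteration by means of transfinite games, a theory developed in \cite{memoir}, and then use coherent club guessing sequences to find small sets positive for the resulting ideals. We pass to an inner model instead. If $\non(I)>\aleph_{n+1}$, start with a sequence of $\aleph_{n+1}$ distinct reals and, $\omega_1$ times in succession, adjoin a code for a set in $I$ containing all reals constructed so far. With a little preparation, condensation shows that these sets cover all reals of the final model. The continuum of that model is so large that $\cov(I)<\hm_n$ holds there by counting. This proves Theorem~\ref{t2}; the part of Section~3 after Corollary~\ref{finite} is needed only for Theorem~\ref{t3}.

Our reference for notation and for relative constructibility is \cite{jech}. Reals are elements of $2^\omega$, or subsets of $\omega$. A sequence $\vec x$ of reals indexed by an ordinal is identified with the set of ordinals $\{\omega\cdot\xi+k:x_\xi(k)=1\}$; the part of this set below $\delta$ belongs to $L[\vec x\restriction\delta]$. For sets of ordinals $X,Y$, the class $L[X,Y]$ is the least inner model having them as elements, and it satisfies ZFC. The $n$-th successor of a cardinal $\kappa$ is $\kappa^{+n}$. The symbols $\omega_m$ and $\aleph_m$ always refer to the cardinals of $V$.

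\section{The functions associated with $\hm_n$}

Call a set $H\subseteq 2^\omega$ a \emph{generator} of $J_n$ if $c_n''[H]^2\neq n$. The closure of a set realizes the same values of $\Delta$ as the set itself, so the closure of a generator is a generator. Since nonempty open sets realize all colors, generators are nowhere dense, and $\hm_n$ is uncountable.

As in \cite{gkks,sz}, generators can be read as graphs of functions. Let $r_0\oplus\dots\oplus r_{n-1}$ be the real whose value at $nj+k$ is $r_k(j)$. If two $n$-tuples differ exactly in the $k$-th entry, then their joins form a pair of color $k$. So whenever $k\in n\setminus c_n''[H]^2$, the condition $r_0\oplus\dots\oplus r_{n-1}\in H$ defines $r_k$ as a partial function of the other $n-1$ entries. For $n=1$ this function has no arguments.

\begin{definition}
The countably many functions obtained in this way, as $n$ and $k$ vary, are \emph{associated} with $H$. For a family $\cH$ of sets of reals and a set $S$ of reals, $\cH(S)$ is the set of all values taken at arguments from $S$ by the functions associated with members of $\cH$.
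\end{definition}

The set $\cH(S)$ is monotone in both $\cH$ and $S$. The next lemma is immediate from the definition.

\begin{lemma}
\label{free}
Let $\cH$ be a family of sets of reals.
\begin{enumerate}
\item $|\cH(S)|\leq|\cH|+|S|+\aleph_0$ for every set $S$ of reals.
\item If $\cH$ consists of generators of $J_n$, and $r_k\notin\cH(\{r_l:l\in n,\ l\neq k\})$ for all $k\in n$, then $r_0\oplus\dots\oplus r_{n-1}\notin\bigcup\cH$.
\end{enumerate}
\end{lemma}

Kuratowski's free set argument \cite{kuratowski} now gives the known lower bound on $\hm_n$.

\begin{corollary}
\label{counting}
If $\kappa$ is an infinite cardinal and $\fc\geq\kappa^{+n}$, then $\hm_n>\kappa$.
\end{corollary}

\begin{proof}
Let $\cH$ be a family of at most $\kappa$ generators of $J_n$. For $k\in n$ fix a set $S_k$ of $\kappa^{+(k+1)}$ reals. For $k=n-1,\dots,0$ in this order, choose
\[
r_k\in S_k\setminus\cH\Bigl(\bigcup_{l<k}S_l\cup\{r_l:k<l<n\}\Bigr).
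\]
This is possible as the set removed has size at most $\kappa^{+k}$. By Lemma~\ref{free}(2), $\cH$ does not cover the join of these reals.
\end{proof}

\section{The inner models with a small covering number}

Throughout this section $I$ is an analytic $\sigma$-ideal with $2^\omega\notin I$, so that $\non(I)\leq\fc$. View each real $y$ as a code for a countable sequence of reals, and let $A_y$ be the union of the corresponding sections of the set defining $I$. In every model of ZFC, a set belongs to $I$ exactly when it is included in some $A_y$. The relation $x\in A_y$ is $\Sigma^1_1$, so by Mostowski's theorem it is absolute between $V$ and its inner models.

We first recall the argument by which G\"odel proved the continuum hypothesis in $L$. It is stated for two sets and applies equally to any finite number.

\begin{lemma}
\label{condensation}
Let $\kappa$ be a regular uncountable cardinal and $X,Y\subseteq\kappa$. Every bounded subset of $\kappa$ in $L[X,Y]$ belongs to $L_\beta[X\cap\delta,Y\cap\delta]$ for some $\beta,\delta<\kappa$. In particular, $L[X,Y]$ contains at most $\kappa$ reals.
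\end{lemma}

\begin{proof}
Given such a subset $r$, take a regular $\theta>\kappa$ with $r\in L_\theta[X,Y]$. As a union of an $\omega$-chain of Skolem hulls, obtain $M\prec\langle L_\theta[X,Y],\in,X,Y\rangle$ of size less than $\kappa$ such that $r\in M$, $r\subseteq M$, and $M\cap\kappa$ is an ordinal $\delta$. The transitive collapse of $M$ fixes $r$ and turns the two predicates into $X\cap\delta$ and $Y\cap\delta$. By condensation, its range is $L_\beta[X\cap\delta,Y\cap\delta]$ for some $\beta<\kappa$.
\end{proof}

The following is the main construction.

\begin{lemma}
\label{main}
Let $m>0$ be a natural number and $\cX$ a family of subsets of $\omega_m$ with $|\cX|+\aleph_m<\non(I)$. There is a sequence $\vec y=\langle y_\alpha:\alpha\in\omega_1\rangle$ of reals such that for every $X\in\cX$,
\[
2^\omega\cap L[X,\vec y]\subseteq\bigcup_{\alpha\in\omega_1}A_{y_\alpha}.
\]
Consequently, each of the models $L[X,\vec y]$ satisfies $\cov(I)\leq\omega_1^V$.
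\end{lemma}

\begin{proof}
We use induction on $m$. For $m=1$, choose $y_\alpha$ recursively so that $A_{y_\alpha}$ contains all reals of all the models $L[X,\vec y\restriction\alpha]$ for $X\in\cX$. This can be done because by Lemma~\ref{condensation} there are at most $|\cX|+\aleph_1<\non(I)$ such reals. By the same lemma, every real of $L[X,\vec y]$ lies in $L[X,\vec y\restriction\alpha]$ for some $\alpha\in\omega_1$, and therefore in $A_{y_\alpha}$.

Suppose that the lemma holds for $m$, and that $\cX$ satisfies its hypothesis for $m+1$. For $X\in\cX$ and $\delta\in\omega_{m+1}$ choose a set $X_\delta\subseteq\omega_m$ with $X\cap\delta\in L[X_\delta]$; any code for an isomorphic copy of $\langle\delta,\in,X\cap\delta\rangle$ on a subset of $\omega_m$ will do. There are at most $|\cX|+\aleph_{m+1}<\non(I)$ sets $X_\delta$, so the induction hypothesis gives one sequence $\vec y$ for all of them. By Lemma~\ref{condensation} with $\kappa=\omega_{m+1}$, every real of $L[X,\vec y]$ lies in
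\[
L[X\cap\delta,\vec y]\subseteq L[X_\delta,\vec y]
\]
for some $\delta\in\omega_{m+1}$. Thus the same $\vec y$ works for $\cX$.

The last assertion holds because $\vec y\in L[X,\vec y]$ and the relation $x\in A_y$ is absolute.
\end{proof}

\noindent The induction step is modeled on the familiar proof that $[\omega_m]^{\aleph_0}$ has a stationary subset of size $\aleph_m$.

\begin{corollary}
\label{finite}
Let $n>0$. If $\non(I)>\aleph_{n+1}$, then $\cov(I)<\hm_n$ holds in some model $L[\vec x,\vec y]$.
\end{corollary}

\begin{proof}
Since $\fc\geq\non(I)$, there is an $\omega_{n+1}$-sequence $\vec x$ of distinct reals. Apply Lemma~\ref{main} to $\cX=\{\vec x\}$ and $m=n+1$, and write $\kappa=\omega_1^V$. The ordinals $\omega_1^V<\dots<\omega_{n+1}^V$ are cardinals of $L[\vec x,\vec y]$, so this model satisfies $\fc\geq\kappa^{+n}$ as well as $\cov(I)\leq\kappa$. Corollary~\ref{counting}, applied inside it, gives $\hm_n>\kappa$.
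\end{proof}

To handle all $n$ in one model, we apply Lemma~\ref{main} to many sequences $\vec x$ and select one of them after $\vec y$ is known. The selection uses the simplest form of Shelah's club guessing \cite{ca}, which we include with its standard proof.

\begin{lemma}
\label{guessing}
There is a family $\cC$ of at most $\aleph_4$ subsets of $\omega_4$, each of order type $\omega_2$, such that every club in $\omega_4$ includes a member of $\cC$.
\end{lemma}

\begin{proof}
For each $\eta\in\omega_4$ of cofinality $\omega_2$ fix a club $D_\eta\subseteq\eta$ of order type $\omega_2$. For a club $E\subseteq\omega_4$, let $\cC_E$ consist of those sets $D_\eta\cap E$ which have order type $\omega_2$. If no $\cC_E$ works, there is a decreasing sequence $\langle E_i:i\in\omega_3\rangle$ of clubs such that $E_{i+1}$ includes no member of $\cC_{E_i}$. Let $\eta$ be a limit point of $\bigcap_iE_i$ of cofinality $\omega_2$. Each $D_\eta\cap E_i$ is club in $\eta$, so it belongs to $\cC_{E_i}$ and is not included in $E_{i+1}$. These sets form a strictly decreasing $\omega_3$-sequence of subsets of $D_\eta$, which is impossible as $|D_\eta|=\aleph_2$.
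\end{proof}

Two ideas in the next proof are borrowed. Evaluating increasing members of a scale at decreasing coordinates comes from \cite[Section~3]{sz}. Copying a guessing family along cofinal maps is a device from Shelah's work on the approachability ideal \cite{advances}.

\begin{lemma}
\label{all}
If $\non(I)>\aleph_{\omega+1}$, then $\cov(I)<\min_n\hm_n$ holds in some model $L[\vec x,\vec y]$.
\end{lemma}

\begin{proof}
Write $\lambda=\aleph_{\omega+1}$. We need Shelah's theorem on the existence of scales, which \cite{sz} applies at $\aleph_{\omega_2}$, in its instance at $\aleph_\omega$.

\begin{fact}
\textup{\cite[Chapter II, Theorem 1.5]{ca}} There are regular cardinals $\kappa_0<\kappa_1<\dots$ with supremum $\aleph_\omega$ and a sequence $\langle h_\gamma:\gamma\in\lambda\rangle$ in $\prod_{j\in\omega}\kappa_j$ which is increasing and cofinal under eventual domination.
\end{fact}

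Dropping finitely many coordinates, assume that $\kappa_0\geq\aleph_4$. Fix also the following objects.
\begin{enumerate}
\item Distinct reals $s_\alpha$ for $\alpha<\aleph_\omega$. For $\gamma\in\lambda$, let $z_\gamma$ be the real coding the sequence $\langle s_{h_\gamma(j)}:j\in\omega\rangle$.
\item A family $\cC$ as in Lemma~\ref{guessing}.
\item A continuous increasing cofinal map $e_\delta:\omega_4\to\delta$ for each $\delta\in\lambda$ of cofinality $\omega_4$.
\end{enumerate}
For such $\delta$ and for $C\in\cC$, let $\vec x_{\delta C}$ be the sequence $\langle z_{e_\delta(\xi)}:\xi\in C\rangle$, reindexed by $\omega_2$ in increasing order. There are at most $\lambda$ of these sequences. Lemma~\ref{main} with $m=2$ provides $\vec y$ such that all the models $L[\vec x_{\delta C},\vec y]$ satisfy $\cov(I)\leq\omega_1^V$. We will find one among them in which $\hm_n>\omega_1^V$ for every $n>0$.

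Build a continuous increasing map $e:\omega_4\to\lambda$ by recursion, starting with $e(0)=0$. Given $e\restriction(\xi+1)$, let $R_\xi$ be the set of reals belonging to one of the models
\[
L[C,\vec y,\langle z_{e(\eta)}:\eta\leq\xi\rangle],\qquad C\in\cC.
\]
Let $\cH_\xi$ be the family of closed sets $[T]$ for trees $T\subseteq 2^{<\omega}$ coded in $R_\xi$. By Lemma~\ref{condensation}, $R_\xi$ and $\cH_\xi$ have size at most $\aleph_4$. So for $j>0$ the set
\[
F_{\xi,j}=\cH_\xi\bigl(R_\xi\cup\{s_\alpha:\alpha<\kappa_{j-1}\}\bigr)
\]
has size at most $\kappa_{j-1}$, and $\{\alpha<\kappa_j:s_\alpha\in F_{\xi,j}\}$ is bounded in $\kappa_j$. Since the scale is cofinal and increasing, we can choose $e(\xi+1)>e(\xi)$ so that
\begin{equation}
\label{escape}
\text{if }e(\xi+1)\leq\gamma<\lambda,\text{ then }s_{h_\gamma(j)}\notin F_{\xi,j}\text{ for all sufficiently large }j.
\end{equation}

The supremum $\delta$ of the range of $e$ is below $\lambda$ and has cofinality $\omega_4$. The maps $e$ and $e_\delta$ are both continuous, increasing and cofinal in $\delta$, so they agree on a club, and hence on some $C\in\cC$. Put $\vec x=\vec x_{\delta C}$ and $W=L[\vec x,\vec y]$.

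Fix $n>0$ and an $\omega_1^V$-sequence in $W$ of generators of $J_n$. Let $\cH$ be the family of their closures in $V$. It consists of generators, and it suffices to find a real of $W$ outside $\bigcup\cH$. The trees of initial segments of the given generators are all coded by a single subset of $\omega_1$ in $W$. By Lemma~\ref{condensation} with $\kappa=\omega_2$, this subset belongs to $L[\vec x\restriction\rho,\vec y]$ for some $\rho\in\omega_2$. Pick $\xi_0<\dots<\xi_n$ in $C$ above the first $\rho$ elements of $C$. The sequence $\vec x\restriction\rho$ is constructible from $C$ and $\langle z_{e(\eta)}:\eta\leq\xi_0\rangle$, so $\cH\subseteq\cH_{\xi_k}$ for all $k\leq n$.

By (\ref{escape}), there are integers $j_0>j_1>\dots>j_{n-1}>0$ so large that for all $k\in n$,
\[
r_k:=s_{h_{e(\xi_{k+1})}(j_k)}\notin F_{\xi_k,j_k}.
\]
The real $r_k$ is computed from $z_{e(\xi_{k+1})}$, which occurs on $\vec x$, so $r_k\in W$. If $l<k$, then $\xi_{l+1}\leq\xi_k$ and so $r_l\in R_{\xi_k}$. If $l>k$, then $r_l=s_\alpha$ for some $\alpha<\kappa_{j_l}\leq\kappa_{j_k-1}$. Therefore
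\[
\cH(\{r_l:l\in n,\ l\neq k\})\subseteq F_{\xi_k,j_k},
\]
and the set on the left does not contain $r_k$. By Lemma~\ref{free}(2), the real $r_0\oplus\dots\oplus r_{n-1}\in W$ is outside $\bigcup\cH$.
\end{proof}

\section{The proofs of the duality theorems}

A theorem of ZFC holds, provably in ZFC, in every model of the form $L[X,Y]$. Suppose then that ZFC proves $\cov(I)\geq\hm_n$, and argue in ZFC. Since $\hm_n>1$, we have $2^\omega\notin I$, and the results of Section~3 apply. If $\non(I)>\aleph_{n+1}$, Corollary~\ref{finite} yields a model $L[\vec x,\vec y]$ in which the provable inequality fails. Hence $\non(I)\leq\aleph_{n+1}$. This proves Theorem~\ref{t2}, and the case $n=2$ is Theorem~\ref{t1}. The same reasoning with Lemma~\ref{all} in place of Corollary~\ref{finite} proves Theorem~\ref{t3}.

It remains to justify the remark on other dual pairs. For a definable binary relation $Q$ on the reals, put $A_y=\{x:x\mathrel{Q}y\}$. Let $\mathfrak d(Q)$ be the least number of sets $A_y$ covering $2^\omega$, and $\mathfrak b(Q)$ the least size of a set included in no $A_y$. The arguments above go through with $\mathfrak d(Q),\mathfrak b(Q)$ in place of $\cov(I),\non(I)$, as long as $x\mathrel{Q}y$ passes from $V$ down to the inner models containing $x$ and $y$. By Shoenfield's absoluteness theorem, this is true of every $\Pi^1_3$ relation.

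Now let $A_y$ again denote the sets attached to an analytic $\sigma$-ideal $I$ in Section~3. The $\Pi^1_1$ relation $y\notin A_x$ gives the three theorems with $\non(I)$ in the hypothesis and $\cov(I)$ in the conclusion. The $\Pi^1_2$ relation $A_x\subseteq A_y$ gives them with $\cof(I)$ in the hypothesis and $\add(I)$ in the conclusion. The case of $\add(I)$ in the hypothesis is vacuous if ZFC is consistent: since $\cof(I)\geq\add(I)$, the preceding case and Corollary~\ref{counting} would make $\fc<\aleph_{\omega+\omega}$ a theorem of ZFC.

\end{document}
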